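\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
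\newtheorem{corol}[lemma]{Corollary}

\title{A classification of homogeneous $\mathrm{Spin}(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study invariant $\Spin(7)$-structures on homogeneous spaces $G/H$ of an arbitrary connected Lie group $G$. We prove that the isotropy group lies in $\G_2$ unless the manifold is one of five nilpotent Lie groups, and we classify the pairs $(\fr g,\fr h)$ that occur. For compact spaces we also treat disconnected isotropy groups and determine, up to finite coverings, which spaces carry invariant balanced $\Spin(7)$-structures. This answers a question of Alekseevsky, Chrysikos, Fino and Raffero.
\end{abstract}

\maketitle

\section{Introduction}

A $\Spin(7)$-structure on an 8-manifold $M$ is given by an \emph{admissible} 4-form $\Phi$, that is, one modelled at each point on
\[
\Phi_0=\tfrac12\kappa_0\wedge\kappa_0+\re(\dd z^1\wedge\dd z^2\wedge\dd z^3\wedge\dd z^4),
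\]
where $\kappa_0$ is the K\"ahler form of $\C^4$. (Some authors use $-\Phi_0$, which changes none of our statements.) The form $\Phi$ determines a metric $g$, an orientation, and the \emph{Lee form} $\vartheta=-\frac17\star(\star\dd\Phi\wedge\Phi)$. The structure is \emph{balanced} if $\vartheta=0$. This is one of the classes of Fern\'andez \cite{Fer}.

Alekseevsky, Chrysikos, Fino and Raffero \cite{ACFR} classified the compact simply connected homogeneous spaces with an invariant $\Spin(7)$-structure. They work with \emph{canonical presentations} $G/H$, where $G$ is compact, semisimple and simply connected and $H$ is connected. Their list is
\begin{equation}\label{old}
\SU(3),\qquad C_{k,\ell,m}=\frac{\SU(2)^3}{\U(1)_{k,\ell,m}}\ \ (k=\ell+m),\qquad \frac{\SU(3)}{\SU(2)}\times\SU(2),
\end{equation}
where $\ell\ge m\ge0$ are coprime and $\U(1)_{k,\ell,m}=\{(z^k,z^\ell,z^m)\}$. It has since been used in the study of geometric flows \cite{Du}. They also note that products $L/K\times\U(1)$ are covered by the work of Reidegeld \cite{Rei} and L\^e--Munir \cite{LM} on compact homogeneous $\G_2$-manifolds. At the end of \cite[Sect.~7]{ACFR} they ask whether their spaces carry invariant balanced structures.

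Our aim is to remove the assumptions of compactness, simple connectivity and semisimplicity. Throughout, $G$ is a connected Lie group acting transitively and almost effectively on an 8-manifold $M=G/H$.

The first result needs no further hypothesis. To state it, we describe an 8-dimensional real Lie algebra by the differentials $(\dd\omega^1,\dots,\dd\omega^4)$ of four complex 1-forms which, with their conjugates, form a basis of its complexified dual. We write $\omega^{1\bar2}=\omega^1\wedge\overline{\omega^2}$, and so on.

\begin{thm}\label{A}
If $G$ preserves a $\Spin(7)$-structure on $M=G/H$, then at least one of the following holds.
\begin{enumerate}
\item[a)] There is a non-zero $G$-invariant vector field. Equivalently, the linear isotropy group lies in a subgroup $\G_2\subset\Spin(7)$.
\item[b)] The nilradical of $G$ is simply connected and acts simply transitively on $M$, and its Lie algebra is one of
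\[
(0,0,0,0),\quad (0,0,\omega^{12},0),\quad (0,0,\omega^{12},\omega^{13}),\quad (0,0,\omega^{12},\omega^{1\bar2}),\quad (0,0,0,\omega^{12}+\omega^{\bar13}).
\]
\end{enumerate}
Each of the five Lie algebras occurs in an example for which {\rm a)} fails.
\end{thm}

We call $G/H$, or the pair $(\fr g,\fr h)$, \emph{reduced} if no proper ideal $\fr g'\subset\fr g$ satisfies $\fr g'+\fr h=\fr g$. These are the irreducible transitive actions of \cite{Oni}. A connected normal subgroup of $G$ always gives a reduced presentation, and $(\fr g,\fr h)$ is recovered from it by adjoining derivations (Lemma \ref{reduce}).

\begin{thm}\label{B}
Let $M=G/H$ be reduced, with $H$ connected. Then $M$ admits an invariant $\Spin(7)$-structure if and only if $\fr h=0$ or, up to isomorphism, $(\fr g,\fr h)$ arises from a row of Table \ref{tab} as follows:
\begin{enumerate}
\item[1)] $\fr g=\fr s\ltimes\fr r$, where the $\fr s$-module $\fr r$ carries any $\fr s$-invariant solvable Lie bracket;
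\item[2)] in rows 1--9, $\fr h=\R(X+Y)$, where $Y$ is any central element of $\fr g$ lying in $[\fr g,\fr g]$;
\item[3)] in rows 10--22, $\fr h$ is the indicated subalgebra of $\fr s$.
\end{enumerate}
All these pairs come from homogeneous spaces, except that for compact $\fr s$ in rows 8 and 9 the element $X$ has to generate a circle.
\end{thm}

In the table, each of $\fr a,\fr a_j$ is $\fr{su}(2)$ or $\fr{sl}(2,\R)$, and $\fr b$ is $\fr{su}(3)$ or $\fr{su}(2,1)$. The algebra $\fr g_2$ is compact. We write $Z_j$ for the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $j$-th simple ideal of $\fr s$. Only the first ideal acts on $\fr r$. The module $V_n$ is absolutely irreducible of real dimension $n$, the standard module $\C^2$ is regarded as a real one, and $n\R$ is trivial of dimension $n$. An element $X$ is \emph{elliptic} if $\ad X$ is semisimple with imaginary eigenvalues. Subalgebras are embedded in the standard way, except that $\fr{so}(3)_{\rm irr}$ is irreducible on $\R^5$. The last column gives the space obtained for compact $\fr g$, with the 7-dimensional factors named as in \cite{Rei}.

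\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|r|l|l|l|l|}
\hline
&$\fr s$&$\fr r$&$X\neq0$&compact space\\ \hline
1&$\fr a$&$V_5\oplus\R$, $V_3\oplus3\R$, $\C^2\oplus2\R$&$Z_1$&\\
2&$\fr{sl}(2,\R)$&$V_4\oplus2\R$&$Z_1$&\\
3&$\fr a_1\oplus\fr a_2$&$3\R$&$Z_1+Z_2$&$V^{4,2}\times\T^3$\\
4&$\fr a_1\oplus\fr a_2$&$V_3$&$Z_1$, $Z_1+2Z_2$&\\
5&$\fr{sl}(2,\R)\oplus\fr a$&$V_2\oplus\R$&$2Z_1+Z_2$, $2Z_1+3Z_2$&\\
6&$\fr{sl}(2,\C)$&$3\R$&$Z_1$&\\
7&$\fr{sl}(2,\C)\oplus\fr a$&$0$&$Z_1$, $Z_1+2Z_2$&\\
8&$\fr a_1\oplus\fr a_2\oplus\fr a_3$&$0$&$\sum x_jZ_j$ with $\sum x_j=0$&$C_{\ell+m,\ell,m}$\\
9&$\fr b$, $\fr{sl}(3,\R)$&$\R$&any elliptic element&$N^{k,l}\times\Ss^1$\\ \hline
&$\fr s$&$\fr r$&$\fr h$&\\ \hline
10&$\fr a_1\oplus\fr a_2\oplus\fr a_3$&$\R$&$\{\sum x_jZ_j:\sum x_j=0\}$&$Q^{1,1,1}\times\Ss^1$\\
11&$\fr b$&$2\R$&diagonal matrices&$\SU(3)/\T^2\times\T^2$\\
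12&$\fr{sl}(2,\C)$&$\C^2\oplus\R$, $\R^{3,1}\oplus\R$&$\fr{su}(2)$&\\
13&$\fr b$&$3\R$&$\fr{su}(2)$&$\Ss^5\times\T^3$\\
14&$\fr b\oplus\fr a$&$0$&$\fr{su}(2)\subset\fr b$&$\Ss^5\times\Ss^3$\\
15&$\fr{sp}(2)$, $\fr{sp}(1,1)$&$\R$&$\fr{sp}(1)$&$\Ss^7\times\Ss^1$\\
16&$\fr{so}(5-q,q)$, $q\le2$&$\R$&$\fr{so}(3)$&$V^{5,2}\times\Ss^1$\\
17&$\fr{so}(5)$&$\R$&$\fr{so}(3)_{\rm irr}$&$B^7\times\Ss^1$\\
18&$\fr b\oplus\fr a$&$\R$&$\fr{su}(2)\oplus\R(D_0+3Z_2)$&$M^{1,1,0}\times\Ss^1$\\
19&$\fr{sp}(2)$, $\fr{sp}(1,1)$&$2\R$&$\fr{sp}(1)\oplus\fr u(1)$&$\mathbb{CP}^3\times\T^2$\\
20&$\fr g_2$&$2\R$&$\fr{su}(3)$&$\Ss^6\times\T^2$\\
21&$\fr{su}(4)$, $\fr{su}(3,1)$&$\R$&$\fr{su}(3)$&$\Ss^7\times\Ss^1$\\
22&$\fr{so}(7)$&$\R$&$\fr g_2$&$\Ss^7\times\Ss^1$\\ \hline
\end{tabular}
\medskip
\caption{Reduced pairs with $\fr h\ne0$. Commas separate alternatives. In row 18, $\fr{su}(2)\subset\fr b$ and $D_0=\diag(i,i,-2i)\in\fr b$.}\label{tab}
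\end{table}

If $H$ is disconnected, Theorem \ref{B} applies to the covering $G/H^0$ and Theorem \ref{A} gives the condition on $H$. We do not list the groups $H/H^0$ in the non-compact case. If $M$ is compact, it has a reduced presentation with $G$ compact, and we can be more explicit.

\begin{thm}\label{C}
Let $M=G/H$ be reduced, with $G$ compact.
\begin{enumerate}
\item[a)] Let $G$ be semisimple and, without loss of generality, simply connected. Then $M$ admits an invariant $\Spin(7)$-structure if and only if, up to isomorphism, one of the following holds:
\begin{enumerate}
\item[1)] $G=\SU(3)$ and $H$ is a finite subgroup of $\U(2)$;
\item[2)] $G=\SU(2)^3$, $\dim H=1$ and $H\subset\{z\in\U(1)^3:(z_1z_2z_3)^2=1\}$;
\item[3)] $G=\SU(3)\times\SU(2)$, $H^0=\SU(2)$ and $H\subset\{(A,z)\in\U(2)\times\U(1):(\det A)^3=z^2\}$.
\end{enumerate}
\item[b)] Let the centre of $G$ have dimension $n\ge1$. Then $M$ admits an invariant $\Spin(7)$-structure if and only if $(\Ad G/\Ad H)\times\T^{n-1}$ admits an invariant $\G_2$-structure.
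\end{enumerate}
\end{thm}

The 7-manifolds in b) are classified in \cite{LM}. For connected $H$, part a) gives back \eqref{old}. If non-reduced canonical presentations are counted, exactly one has to be added to that list (Corollary \ref{canon}). Our last result answers the question of \cite{ACFR}.

\begin{thm}\label{D}
Let $M=G/H$ be reduced, with $G$ compact and $H$ connected. Then $M$ admits an invariant balanced $\Spin(7)$-structure if and only if $(\fr g,\fr h)$ is the pair of one of the spaces
\[
\SU(3),\quad C_{1,1,0},\quad \frac{\SU(3)}{\U(1)}\times\U(1),\quad \frac{\Sp(2)}{\Sp(1)}\times\U(1),\quad \SU(2)^2\times\T^2,\quad \T^8,
\]
where the circle in $\SU(3)$ is arbitrary.
\end{thm}

Thus $\SU(3)$ and $C_{1,1,0}$ are the only spaces in \eqref{old} with invariant balanced structures, and every compact homogeneous balanced $\Spin(7)$-manifold is finitely covered by a space listed in Theorem \ref{D}.

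Section \ref{prel} collects the linear algebra we need, and Section \ref{red} deals with reduced presentations. The four theorems are proved, in order, in Sections \ref{pA}--\ref{pD}.

\section{Preliminaries}\label{prel}

For the following facts we refer to \cite{Br,HL}. The group $\Spin(7)$ is transitive on orthonormal 1-, 2- and 3-frames of $\R^8$, with stabilizers $\G_2$, $\SU(3)$ and $\SU(2)$. If $f_1,f_2$ is an orthonormal basis of a plane $W$ and $U=W^\perp$, then
\begin{equation}\label{two}
\Phi=\tfrac12\kappa\wedge\kappa+\kappa\wedge f^{12}+\re\big(\Omega\wedge(f^1+if^2)\big),
\end{equation}
where $\kappa=g(J\cdot,\cdot)$ and the $(3,0)$-form $\Omega$ define an $\SU(3)$-structure on $U$.

The stabilizer of a 3-frame fixes pointwise a 4-plane $W$, called a \emph{Cayley plane}. In particular, a 4-dimensional fixed space of a subgroup of $\Spin(7)$ is a Cayley plane. Orient $W$ by $\Phi|_W$ and identify it with $\HH$ by any oriented isometry. Put $(i_1,i_2,i_3)=(i,j,k)$ and $\tau_a(w,w')=g(i_aw,w')$. Then
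\begin{equation}\label{four}
\Phi=\vol_U+\vol_W-\sum_{a=1}^3\kappa_a\wedge\tau_a .
\end{equation}
Here $\kappa_a=g(I_a\cdot,\cdot)$ for orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ on $U=W^\perp$, and $\vol_U=\frac12\kappa_1\wedge\kappa_1$. Conversely, \eqref{two} and \eqref{four} are admissible for any such data.

The matrices $\diag(z_1,\dots,z_4)\in\SU(4)$ form a maximal torus of $\Spin(7)$. On this torus the characters of $\R^8$ and $\R^7$ are $\chi_8=\sum(z_j+\bar z_j)$ and $\chi_7=1+\sum_{j<k}z_jz_k$. Hence
\begin{equation}\label{char}
1+\chi_7-\chi_8=\prod_{j=1}^4(1-z_j).
\end{equation}

\begin{lemma}[Chenevier \cite{Ch}]\label{chen}
If every element of a subgroup $\Gamma\subset\Spin(7)$ fixes a non-zero vector of $\R^8$, then so does $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{char}, $\chi_8=1+\chi_7$ on the closure of $\Gamma$. Integration gives $\dim(\R^8)^\Gamma=1+\dim(\R^7)^\Gamma$.
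\end{proof}

An abelian subalgebra of $\fr g_2$ has dimension at most two, and its weights on $\R^8$ are
\begin{equation}\label{weights}
0,\ 0,\ \pm\mu_1,\ \pm\mu_2,\ \pm\mu_3,\qquad \mu_1+\mu_2+\mu_3=0 .
\end{equation}
Conversely, an orthogonal representation with these weights factors through $\fr{su}(3)\subset\fr g_2$. The non-abelian subalgebras of $\fr g_2$ and their actions on $\R^8$ are the following \cite[Thm.~4.1]{Rei}:
\begin{equation}\label{sub}
\begin{array}{ll}
\fr{su}(2):&\C^2\oplus4\R,\quad \C^2\oplus V_3\oplus\R,\quad 2V_3\oplus2\R,\quad V_7\oplus\R;\\
\fr u(2):&\C^2\oplus\Lambda^2_\C\C^2\oplus2\R,\quad \C^2\oplus V_3\oplus\R;\\
\fr{so}(4):&\R^4\oplus\Lambda^2_+\R^4\oplus\R;\qquad \fr{su}(3):\ \C^3\oplus2\R;\qquad \fr g_2:\ \R^7\oplus\R .
\end{array}
\end{equation}

\section{Reduced presentations}\label{red}

Assume that $G$ preserves a Riemannian metric on $M=G/H$. A Killing field is determined by its value and its covariant derivative at the origin $o$. So $\fr g$ embeds $H$-equivariantly in $T_oM\oplus\fr{so}(T_oM)$, and it has an $\Ad(H)$-invariant inner product. It follows that $\fr h$ is a compact Lie algebra and that $\fr g=\fr h\oplus\fr m$, with $\fr m\cong T_oM$ an invariant complement on which $\fr h$ acts faithfully. Invariant $\Spin(7)$-structures correspond to $\Ad(H)$-invariant admissible forms on $\fr m$.

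The quotient of a Lie algebra by a maximal ideal is simple or one-dimensional. Therefore $(\fr g,\fr h)$ is reduced if and only if $\fr h\subset[\fr g,\fr g]$ and $\fr h$ maps onto no simple quotient of $\fr g$.

\begin{lemma}\label{reduce}
There are an ideal $\fr g'\subset\fr g$ and an ideal $\fr d\subset\fr h$ such that $\fr g=\fr d\ltimes\fr g'$ and the pair $(\fr g',\fr h')$, $\fr h'=\fr h\cap\fr g'$, is reduced. Moreover $\fr h=\fr d\oplus\fr h'$. If $G$ is compact, $\fr g'$ can be taken to be the Lie algebra of a closed subgroup.
\end{lemma}

\begin{proof}
Let $\fr g'$ be minimal among the ideals with $\fr g'+\fr h=\fr g$, and let $\fr d$ be an ideal of $\fr h$ complementary to $\fr h'$. An ideal of $\fr g'$ with simple quotient is stable under all derivations, so it is an ideal of $\fr g$. By minimality, $\fr h'$ does not map onto such a quotient. If $\fr h'$ had non-zero image in $\fr g'/[\fr g',\fr g']$, the preimage of an $\fr h$-invariant complement of this image would contradict minimality.

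For compact $G$, take a minimal transitive closed connected normal subgroup $G'$. The first step is unchanged. In the second, use the kernel of a character of $G'$ which is non-trivial on $\fr h'$.
\end{proof}

By Mostow \cite{Mos}, a completely reducible group of automorphisms of a real Lie algebra preserves a Levi subalgebra. We fix a Levi decomposition $\fr g=\fr s\ltimes\fr r$ with $[\fr h,\fr s]\subset\fr s$. Let $\fr h_0$ be the projection of $\fr h$ to $\fr s$, and let $\fr z$ be the intersection of $[\fr g,\fr g]$ with the centre of $\fr g$.

\begin{lemma}\label{levi}
If $(\fr g,\fr h)$ is reduced, then $\fr h$ is the graph of a homomorphism $\fr h_0\to\fr z$. In particular $[\fr h,\fr h]\subset\fr s$, and $\fr m\cong\fr s/\fr h_0\oplus\fr r$ as modules over $\fr h\cong\fr h_0$.
\end{lemma}

\begin{proof}
Let $X+Y\in\fr h$, with $X\in\fr s$ and $Y\in\fr r$. Then $[Y,\fr s]\subset\fr s\cap\fr r=0$. So $X$ is a semisimple element of $\fr s$, and it acts semisimply on $\fr g$. As $X$ commutes with $X+Y$, the map $\ad Y$ is semisimple. It is also nilpotent, because $Y\in[\fr g,\fr g]\cap\fr r$. Hence $Y\in\fr z$. Finally, $\fr h\cap\fr z=0$ since $\fr h$ is faithful on $\fr m$. The last claim follows from complete reducibility.
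\end{proof}

\section{Proof of Theorem \ref{A}}\label{pA}

In this section $G$ preserves a $\Spin(7)$-structure and $\fr m^H=0$. Let $\fr t$ be a maximal abelian subalgebra of $\fr h$.

\begin{lemma}\label{cartan}
The centralizer of $\fr t$ in $\fr g$ is $\fr t$.
\end{lemma}

\begin{proof}
By Lemma \ref{chen} there is $h\in H$ with $\fr m^h=0$, so that $\fr g^h=\fr h^h$. Let $\fr t_0$ be maximal abelian in this compact Lie algebra. For small generic $X\in\fr t_0$, the orthogonal map $\Ad(h\exp X)$ has fixed space $\fr t_0$.

Let $r$ be the common dimension of the Cartan subalgebras of $\fr g$. The eigenvalue $1$ of $\Ad(a)$ has algebraic multiplicity at least $r$ when $a\in\exp\fr g$. This condition is the vanishing of certain analytic functions of $a$, so it holds on the connected group $G$. Thus $r\le\dim\fr t_0\le\dim\fr t$.

An abelian subalgebra of $\ad$-semisimple elements is contained in a Cartan subalgebra \cite[Ch.~VII, \S2, no.~3]{Bou}. So $\fr t$ is a Cartan subalgebra of $\fr g$, and it is its own normalizer.
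\end{proof}

The weights of $\fr t$ on $\fr m$ are therefore $\pm\mu_1,\dots,\pm\mu_4$, where
\begin{equation}\label{nz}
\mu_1+\mu_2+\mu_3+\mu_4=0,\qquad \mu_j\ne0 .
\end{equation}

\begin{prop}\label{sinh}
The Levi subalgebra $\fr s$ is contained in $\fr h$.
\end{prop}

\begin{proof}
The algebra $\fr t$ preserves $\fr r$ and each simple ideal of $\fr s$. By Lemma \ref{cartan}, it is the sum of its intersections with them. Also $[\fr t\cap\fr r,\fr s]\subset\fr r\cap\fr s=0$. Hence for each simple ideal $\fr s_1$ we have $\fr t=\fr t_1\oplus\fr t'$, where $\fr t_1$ is a Cartan subalgebra of $\fr s_1$ and $[\fr t',\fr s_1]=0$.

Suppose that $\fr h_1=\fr h\cap\fr s_1\ne\fr s_1$. The quotient $E=\fr g/(\fr s_1+\fr h)$ is a module over $\fr s_1\oplus\fr t'$, and $\fr m\cong\fr s_1/\fr h_1\oplus E$ as $\fr t$-modules.

\emph{Rank one.} We may assume that $E$ has weights $\pm\mu_1,\pm\mu_2,\pm\mu_3$ and that $\alpha=\mu_1+\mu_2+\mu_3$ is a root of $\fr s_1$. No weight of $E$ lies in $\mathbb Z\alpha$, since its $\alpha$-string would contain $0$. The reflection $s$ in $\alpha$ permutes the three pairs of weights.

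Suppose that $s$ moves a pair, say $s\mu_1=\pm\mu_2\neq\pm\mu_1$, so that $s\mu_3=\pm\mu_3$. Write $\mu_1=\frac p2\alpha+\nu$, with $p\in\mathbb Z$ and $s\nu=\nu\ne0$. Then $\mu_3=\alpha-2\nu$ or $\mu_3=(1-p)\alpha$, and both are impossible.

So each of $\mu_1,\mu_2,\mu_3$ is fixed by $s$ or is an odd multiple of $\alpha/2$. Those of the second kind add up to $\alpha$, so there are exactly two of them. The remaining one is then zero, contrary to \eqref{nz}.

\emph{Rank at least two.} As $\fr h_1$ is faithful on $\fr s_1/\fr h_1$, we have $\dim\fr s_1/\fr h_1\ge2\dim\fr t_1\ge4$. If $\fr s_1$ acts non-trivially on $E$, then also $\dim E\ge2\dim\fr t_1$. In that case the rank is two and $\dim E=\dim\fr s_1/\fr h_1=4$. Thus $\fr s_1$ is $\fr{su}(3)$, $\fr{su}(2,1)$, $\fr{so}(5)$ or $\fr{so}(4,1)$. None of these has a non-trivial real module of dimension four.

So $\fr s_1$ acts trivially on $E$. Restricting \eqref{nz} to $\fr t_1$, we see that those $\mu_j$ which are roots of $\fr s_1$ add up to zero. There cannot be two of them, since roots have multiplicity one. There cannot be three, since the fourth weight would vanish. Hence $\fr m\cong\fr s_1/\fr h_1$.

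We finish with the usual comparison of Weyl denominators (cf.\ \cite{GKRS}). Choose compatible positive roots for $\fr s_1$ and $\fr h_1$, with half-sums $\rho,\rho'$ and Weyl denominators $\Delta,\Delta'$. By \eqref{char},
\[
\Delta'\cdot(1+\chi_7-\chi_8)=\pm\Delta .
\]
The trivial $\fr h_1$-module has positive multiplicity in $1+\chi_7-\chi_8$, because $\fr m$ has no zero weight. By Weyl's formula, $e^{\rho'}$ occurs in $\Delta$, and so $|\rho'|=|\rho|$. But $\rho-\rho'$ is half of a non-empty sum of positive roots, and it is dominant for $\fr h_1$. Therefore
\[
|\rho|^2-|\rho'|^2=\langle\rho-\rho',\rho\rangle+\langle\rho-\rho',\rho'\rangle>0,
\]
a contradiction.
\end{proof}

Let $\fr n$ be the nilradical of $\fr g$. We have $\fr r=(\fr t\cap\fr r)+[\fr t,\fr r]$ and $[\fr t,\fr r]\subset\fr n$, so $\fr g=\fr h+\fr n$. An element of $\fr h\cap\fr n$ is both $\ad$-semisimple and $\ad$-nilpotent. It is thus central, and hence zero. So $\fr g=\fr h\ltimes\fr n$.

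The simply connected group $N$ of $\fr n$ has only open orbits on $M$. It therefore acts transitively, with discrete stabilizer $\Gamma$. Choose $X\in\fr t$ on which no $\mu_j$ vanishes. The automorphisms of $N$ induced by $\exp(tX)$ preserve $\Gamma$, so they fix it pointwise. As $\ad X$ is invertible on $\fr n$, the group $\Gamma$ is trivial. The next proposition, applied to $\ad X$, now gives b).

\begin{prop}\label{nil}
A nilpotent Lie algebra $\fr n$ of dimension eight has a semisimple derivation with non-zero imaginary eigenvalues $\pm im_1,\dots,\pm im_4$, such that $\sum\pm m_j=0$ for some signs, if and only if it is one of the five in Theorem \ref{A}.
\end{prop}

\begin{proof}
For the first three algebras take the weights $(m_j)=(1,2,3,4)$. For the last two take $(3,1,4,2)$ and $(1,2,4,3)$.

Conversely, refine the lower central series to obtain eigenforms $\omega^j$ of weight $m_j$, such that $\dd\omega^k$ involves only $\omega^j,\overline{\omega^j}$ with $j<k$. Only monomials of weight $m_k$ occur in $\dd\omega^k$. Thus no $\omega^{j\bar j}$ occurs, and $\dd\omega^1=\dd\omega^2=0$. For $j\ne l$, at most one of $\omega^{jl},\omega^{j\bar l},\omega^{\bar jl},\omega^{\bar j\bar l}$ occurs in $\dd\omega^k$. We are free to rescale and to conjugate each $\omega^j$.

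Suppose $\dd\omega^3\ne0$. We may take $\dd\omega^3=\omega^{12}$. Put $(x,y,z)=(m_1,m_2,-m_3)$. Then $x+y+z=0$, and $|m_4|$ is one of $2|x|,2|y|,2|z|$. The closed form $\dd\omega^4$ is a combination of $\omega^{12},\omega^{1\bar2},\omega^{13},\omega^{23}$ and their conjugates. We remove $\omega^{12}$ or its conjugate by changing $\omega^4$. The other monomials have weights $\pm(x-y),\pm(x-z),\pm(y-z)$. If two of them occurred, then $(x,y,z)$ would be a permutation of $(c,c,-2c)$ and $|m_4|=3|c|$, which is impossible. This leaves the second, third and fourth algebras.

Suppose $\dd\omega^3=0$, and arrange $m_4=m_1+m_2+m_3$. Let $\{j,k,l\}=\{1,2,3\}$. A monomial in the indices $j,l$ can occur in $\dd\omega^4$ only if $m_k$ is $-2m_j$, $-2m_l$ or $-2m_j-2m_l$. If this held for all three $k$, then $(m_1,m_2,m_3)$ would lie in the kernel of an integer matrix congruent to the identity modulo $2$. Such a matrix is invertible, so at most two monomials occur. After relabelling and conjugating, $\dd\omega^4$ is $0$, $\omega^{12}$, $\omega^1\wedge(\omega^2+\omega^3)$ or $\omega^{12}+\omega^{\bar13}$. This gives the first, second and fifth algebras.
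\end{proof}

The derivations given at the start of the proof generate circles which are conjugate into $\SU(4)\subset\Spin(7)$ and fix no non-zero vector. Taking $G=\U(1)\ltimes N$ and $H=\U(1)$ completes the proof of Theorem \ref{A}.

\section{Proof of Theorem \ref{B}}\label{pB}

Every 8-dimensional Lie group has left-invariant $\Spin(7)$-structures, so let $\fr h\ne0$. Case b) of Theorem \ref{A} is then not reduced. Hence an invariant structure exists if and only if $\fr m$ is one of the modules \eqref{weights}, \eqref{sub}.

By Lemma \ref{levi}, we have to find the triples $(\fr s,\fr r,\fr h_0)$ for which $\fr s/\fr h_0\oplus\fr r$ is such a module. Here $\fr h_0$ lies in a maximal compactly embedded subalgebra of $\fr s$ and projects onto no simple ideal. The bracket of $\fr r$ plays no role. As in \cite{Rei,LM}, we go through the possibilities for $\fr h$. In each case the same computation proves necessity and sufficiency.

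\subsection{The case $\dim\fr h=1$}
Let $\fr h_0=\R X$, with $X$ elliptic. We have $\dim\fr g=9$. Condition \eqref{weights} says that the eigenvalues of $\ad X$ on $\fr g$ are $0,0,0,\pm ia,\pm ib,\pm ic$, where one of the \emph{frequencies} $a,b,c\ge0$ is the sum of the other two. An elliptic element of $\fr a$ or $\fr{sl}(2,\C)$ is taken by an automorphism to a real multiple of $Z_j$, with whichever sign we please.

Let $\fr s=\fr a$ and $X=Z_1$. One frequency is $2$, and the 6-dimensional module $\fr r$ must have a zero weight. The dimensions of the irreducible summands of $\fr r\otimes\C$, and the other two frequencies, are as follows:
\[
\begin{array}{c|c|c|c|c|c|c|c}
5,1&4,1^2&3,3&3,2,1&3,1^3&2^2,1^2&2,1^4&1^6\\ \hline
4,2&3,1&2,2&2,1&2,0&1,1&1,0&0,0
\end{array}
\]
The first, second, fifth and sixth columns satisfy the condition. The second has no real form for $\fr{su}(2)$. We get rows 1 and 2.

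Let $\fr s=\fr a_1\oplus\fr a_2$ and $X=xZ_1+yZ_2$, with $x,y\ge0$. After reordering the ideals, $\fr r$ is $3\R$, $V_3$ or $V_2\oplus\R$. The frequencies are $(2x,2y,0)$, $(2x,2y,2x)$ or $(2x,2y,x)$ respectively. We get rows 3--5.

For $\fr s=\fr{sl}(2,\C)$ the module $\fr r$ is trivial and the frequencies are $(2x,2x,0)$. For $\fr{sl}(2,\C)\oplus\fr a$ they are $(2x,2x,2y)$, and for $\fr a_1\oplus\fr a_2\oplus\fr a_3$ they are the $2|x_j|$. We get rows 6--8. For a real form of $\fr{sl}(3,\C)$ the condition always holds, which is row 9.

\subsection{The case $\fr h=\R^2$}
Now $\dim\fr g=10$. The zero weight has multiplicity four in $\fr g$, and the $\mu_j$ in \eqref{weights} are pairwise independent. The first fact excludes $\dim\fr s=10$, and the second excludes $\fr{sl}(2,\C)\oplus\fr a$. For $\fr s=\fr a_1\oplus\fr a_2$, with roots $\pm\mu_1,\pm\mu_2$, the non-zero weights of $\fr r$ would be $\pm(\mu_1+\mu_2)$. This set is not invariant under the Weyl group. The only other semisimple algebras of dimension at most ten with a 2-dimensional compactly embedded subalgebra are $\fr a_1\oplus\fr a_2\oplus\fr a_3$ and $\fr b$. They give rows 10 and 11.

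\subsection{The non-abelian cases}
Call a simple ideal $\fr s_1\subset\fr s$ \emph{active} if $[\fr h,\fr h]$ projects non-trivially to it. At least one ideal is active. The image of $\fr h$ in it is proper, so $\dim\fr s_1\ge6$. The quotient of $\fr s_1$ by this image is a non-trivial $\fr h$-module which occurs in $\fr m$.

If $\dim\fr s_1=6$, then $\fr s_1=\fr{sl}(2,\C)$. If $\dim\fr s_1=8$, the image of $[\fr h,\fr h]$ cannot be $\fr{so}(3)$, since $V_5$ does not appear in \eqref{sub}. So $\fr s_1=\fr b$ and the image is the standard $\fr{su}(2)$. Recall that $\fr b$ has no non-trivial real module of dimension less than six.

\smallskip
\emph{$\fr h=\fr{su}(2)$, $\dim\fr g=11$.} There is one active ideal $\fr s_1$, and it contains $\fr h$. If $\fr s_1=\fr{sl}(2,\C)$, then $\fr m\cong V_3\oplus\fr g/\fr s_1$. By \eqref{sub}, the 5-dimensional $\fr s_1$-module $\fr g/\fr s_1$ is non-trivial. It is therefore $\C^2\oplus\R$ or $\R^{3,1}\oplus\R$, and it is the radical. This is row 12. If $\fr s_1=\fr b$, then $\fr m=\C^2\oplus4\R$, and we get rows 13 and 14. If $\dim\fr s_1=10$, the three types of subalgebra $\fr{su}(2)$ give $\fr m=\C^2\oplus4\R$, $2V_3\oplus2\R$ and $V_7\oplus\R$. These are rows 15--17.

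\smallskip
\emph{$\fr h=\fr u(2)$, $\dim\fr g=12$.} The faithful irreducible module $\C^2$ must occur in $\fr r$ or in a simple ideal of $\fr s$. Suppose that $\fr{sl}(2,\C)$ is active. It does not contain $\fr u(2)$, so there is another simple ideal. Then $\dim\fr r\le3$, and no simple ideal contains $\fr u(2)$. So $\C^2$ does not occur, a contradiction.

If $\fr b$ is active, then $[\fr h,\fr h]\subset\fr b$ acts trivially on $\fr g/\fr b$. So $\fr m=\C^2\oplus\Lambda^2_\C\C^2\oplus2\R$, and the second summand lies in $\fr g/\fr b$. This forces $\fr h_0\not\subset\fr b$ and $\fr s=\fr b\oplus\fr a$. The element $D_0$ acts on $\C^2$ by $3i$ and on $\Lambda^2_\C\C^2$ by $6i$, so we get row 18.

If an active ideal has dimension ten, it equals $\fr s$, and $\fr h_0$ is $\fr{sp}(1)\oplus\fr u(1)$ or $\fr{so}(3)\oplus\fr{so}(2)$. The first gives row 19. For the second, $\C^2$ does not occur.

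\smallskip
\emph{$\fr h=\fr{so}(4)$, $\dim\fr g=14$.} If two ideals are active, neither contains $\fr{so}(4)$ and $\dim\fr r\le2$. So the faithful irreducible module $\R^4$ does not occur. If only one is active, it is $\fr{so}(5)$, $\fr{so}(4,1)$ or a real form of type $\G_2$. Then $\fr m$ is $\R^4\oplus4\R$ or irreducible. Neither is allowed by \eqref{sub}.

\smallskip
\emph{$\fr h=\fr{su}(3)$, $\dim\fr g=16$.} An active ideal has dimension at least $8+6$. It is not $\fr{sl}(3,\C)$, for which $\fr m$ would be the adjoint module. The simple algebras of dimension 14 or 15 containing $\fr{su}(3)$ are $\fr g_2$, $\fr{su}(4)$ and $\fr{su}(3,1)$. We get rows 20 and 21.

\smallskip
\emph{$\fr h=\fr g_2$, $\dim\fr g=22$.} An active ideal has dimension at least $14+7$, so it is $\fr{so}(7)$. This is row 22.

\subsection{Conclusion of the proof}
In rows 10--22, either $\fr h_0$ is semisimple or $\fr z=0$. So $\fr h=\fr h_0$ by Lemma \ref{levi}. In rows 1--9 the lemma gives $\fr h=\R(X+Y)$ with $Y\in\fr z$, and the choice of $Y$ does not affect the isotropy representation. All the pairs are reduced, by the criterion preceding Lemma \ref{reduce}.

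Let $G=S\ltimes R$ be simply connected. It remains to see when the connected subgroup $H$ with Lie algebra $\fr h$ is closed. If $Y\ne0$ it is closed, because $t\mapsto\exp tY\in R$ is proper. It is also closed if $\fr h=\fr h_0$ generates a compact subgroup of $\Ad(S)$. This leaves rows 8 and 9 with $X$ irrational, meaning that it does not generate a circle in $\Ad(S)$.

For compact $S$, such an $H$ is not closed. For non-compact $S$, recall that a non-closed one-parameter subgroup is dense in a torus of dimension at least two. Such a torus exists only if $\fr s=\fr{su}(2)\oplus\fr{su}(2)\oplus\fr{sl}(2,\R)$, and it contains $H$ only if $x_3=0$. But then $X$ is a multiple of $Z_1-Z_2$ and is not irrational. \qed

\section{Proof of Theorem \ref{C}}\label{pC}

As $M$ is compact, Theorem \ref{A} shows that an invariant structure exists if and only if $H$ acts on $\fr m$ through $\G_2$. In case b), $\fr m=\fr s/\fr h\oplus n\R$ as an $H$-module. Cancelling one trivial summand gives the claim.

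In case a), Theorem \ref{B} leaves the pair $(\fr{su}(3),0)$ and rows 8 and 14. A subgroup of $\SU(3)$ which fixes a non-zero vector of $\fr{su}(3)$ is conjugate into $\U(2)$. Conversely, $\U(2)$ acts on $\fr{su}(3)=\C^2\oplus V_3\oplus\R$ through $\G_2$. This gives 1). The groups in 2) and 3) act on $\fr m$ through $\SU(3)$, so only necessity remains in rows 8 and 14.

Put $W=\fr m^{\fr h}$ and $U=W^\perp$. In row 8, $H$ preserves the orientations of $\fr g$ and $\fr m$. It therefore centralizes the line $\fr h$. If $x_1x_2x_3\neq0$, it follows that $H\subset\U(1)^3$. Then $H$ fixes the plane $W$ pointwise and acts on $U$ through $\SU(3)$. So there are signs $\epsilon_j$ with $\prod z_j^{2\epsilon_j}=1$ on $H$. The relations $\sum\epsilon_jx_j=\sum x_j=0$ force the signs to be equal, which gives 2).

In row 8 with $x_3=0$ we have $H\subset\U(1)^2\times\SU(2)$. In row 14, $H$ lies in the normalizer $\U(2)\times\SU(2)$ of $\fr h$. In both cases $W=\R\oplus\fr{su}(2)$ is a Cayley plane. The group $H$ acts on $U=\C^2$ with determinant $\delta=(z_1z_2)^2$ or $\delta=(\det A)^3$ respectively. The span of the $\kappa_a$ in \eqref{four} is the half of $\Lambda^2U^*$ on which $\fr h$ acts trivially, namely $\R\oplus\C_\delta$. Take an $H$-fixed unit vector as $1\in\HH$. Then \eqref{four} gives isomorphisms of $H$-modules
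\[
W\cong\R\oplus\Span\{\tau_a\}\cong\R\oplus\Span\{\kappa_a\}\cong2\R\oplus\C_\delta .
\]
So, after conjugation, the projection of $H$ to the last factor $\SU(2)$ lies in $\U(1)$ and its square is $\delta^{\pm1}$. We can choose the sign by a further conjugation. This gives 2) and 3). \qed

\begin{corol}\label{canon}
The almost effective canonical presentations admitting an invariant $\Spin(7)$-structure are those in \eqref{old} and the presentation $(\SU(3)\times\SU(2))/\Delta\SU(2)$ of $\SU(3)$.
\end{corol}

\begin{proof}
Apply Lemma \ref{reduce}. The reduced pair comes from \eqref{old}. The algebra $\fr d$ is semisimple, and it acts on $\fr g'$ as a subalgebra centralizing $\fr h'$. Let $\fr d\ne0$. In rows 8 and 14 it would act on $\fr m$ as $V_3\oplus5\R$, contrary to \eqref{sub}. For $\fr g'=\fr{su}(3)$ it must fix a non-zero vector, so it is the standard $\fr{su}(2)$. This subalgebra does act through $\fr g_2$.
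\end{proof}

\section{Invariant balanced $\Spin(7)$-structures}\label{pD}

We now prove Theorem \ref{D}. By Theorem \ref{B}, we have to consider the last column of Table \ref{tab} and the groups $\T^8$, $\SU(2)\times\T^5$, $\SU(2)^2\times\T^2$ and $\SU(3)$. Every invariant structure on $\T^8$ is balanced.

\subsection{The Lee form}
Let $Q$ be an $\Ad(G)$-invariant inner product on $\fr g$ which is a multiple of the Killing form $B$ on $\fr s$. Let $\fr m$ be the $Q$-orthogonal complement of $\fr h$. Given an invariant structure $\Phi$, the symbols $\flat$ and $\langle\cdot,\cdot\rangle$ refer to its metric $g$. Define a 3-form and a 1-form on $\fr m$ by
\[
\gamma(X,Y,Z)=\sum_{\rm cyclic}g([X,Y]_{\fr m},Z),\qquad \Theta(X)=\langle X^\flat\wedge\gamma,\Phi\rangle .
\]

Balanced structures correspond to harmonic unit spinors \cite{MM}, and the next lemma is a version of the known formula for the Dirac operator on invariant spinors \cite{Bar,BMM}. We include a direct proof. The idea of producing harmonic spinors by rescaling parts of a homogeneous metric, which we use below, goes back to Hitchin \cite{Hit}.

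\begin{lemma}
The structure $\Phi$ is balanced if and only if $\Theta=0$.
\end{lemma}

\begin{proof}
The form $\dd\Phi$, and hence $\vartheta$, is a universal $\Spin(7)$-equivariant linear function of the tensor $[\cdot,\cdot]_{\fr m}\in\Lambda^2\R^8\otimes\R^8$. The irreducible summands of $\Lambda^2\R^8$ have dimensions $7,21$, and those of $\R^8\otimes\R^8$ have dimensions $1,7,21,35$. So the equivariant maps $\Lambda^2\R^8\otimes\R^8\to\R^8$ form a plane. It is spanned by $\Theta$ and the trace $X\mapsto\tr[X,\cdot]_{\fr m}$; these are independent because only the trace vanishes on all 3-forms.

In our situation the trace is zero, since $[X,\cdot]_{\fr m}$ is $Q$-skew. So $\vartheta=c\,\Theta$ for a universal constant $c$. The structure $|x|^{-4}\Phi_0$ on $(\R^8\setminus0)/\mathbb Z=\Ss^7\times\Ss^1$ is homogeneous and has $\vartheta\ne0$. Hence $c\ne0$.
\end{proof}

\begin{prop}\label{p0}
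There is no left-invariant balanced structure on $\SU(2)\times\T^5$.
\end{prop}

\begin{proof}
Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$. Take a basis of $\fr{su}(2)$ with $[E_b,E_c]=E_a$, and let $\epsilon^a$ be the dual forms vanishing on the centre. Then $\gamma=\sum\epsilon^b\wedge\epsilon^c\wedge E_a^\flat$. After rotating the basis by $\SO(3)$, we have $\epsilon^a=l_ae_a^\flat$, with $l_a>0$ and $e_1,e_2,e_3$ orthonormal. Complete them to an oriented orthonormal basis $e_1,\dots,e_4$ of a Cayley plane. Since $g(e_a,E_a)=1/l_a$, formula \eqref{four} gives
\[
\Theta(e_4)=\sum l_bl_c\,\Phi(e_4,e_b,e_c,E_a)=-\sum l_bl_c/l_a\ne0.\qedhere
\]
\end{proof}

In the other cases we use a subalgebra $\fr k\supset\fr h$ of $\fr g$ which normalizes $\fr h$ and whose adjoint action preserves $\Phi$. For non-existence we always take $\fr k=\fr h$. Put $W=\fr m^{\fr k}$ and $U=[\fr k,\fr m]$. These spaces are orthogonal for both $g$ and $Q$. By invariance, $\Theta$ vanishes on $U$, and $\gamma$ has no component in $U^*\otimes\Lambda^2W^*$. We write $\gamma_U,\gamma_W$ for the restrictions of $\gamma$. For $X,Y\in U$ and $w\in W$,
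\begin{equation}\label{mixed}
\gamma(X,Y,w)=g([X,Y]_W,w)+g([w,X],Y)-g(X,[w,Y]).
\end{equation}

\subsection{The case $\dim W\le2$}
In rows 17 and 22, $W=\R w$ and $g|_U$ is a multiple of $Q$. The invariant 3-forms on $U$ are the multiples of the $\G_2$-form $w\lrcorner\Phi$. We have $\gamma_U\ne0$, because $(\fr s,\fr h)$ is not a symmetric pair. So $\Theta\ne0$, and there is no balanced structure.

Let $\dim W=2$ and write $\Phi$ as in \eqref{two}. For a unitary basis $u_1,u_2,u_3$ of $(U,J)$ put
\[
v=\sum_j[u_j,Ju_j]_W,\qquad \lambda(w)=-\tr(J\circ\ad w|_U).
\]
By \eqref{mixed}, the 1-form $\xi(w)=\langle w\lrcorner\gamma,\kappa\rangle$ on $W$ equals $v^\flat+\lambda$. We have $f_1\lrcorner\Phi=\kappa\wedge f^2-\re\Omega$ and $f_2\lrcorner\Phi=-\kappa\wedge f^1+\im\Omega$. So $\Phi$ is balanced if and only if
\begin{equation}\label{bal2}
\xi(f_2)+i\,\xi(f_1)=\langle\gamma_U,\re\Omega\rangle+i\,\langle\gamma_U,\im\Omega\rangle .
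\end{equation}

\begin{prop}\label{p1}
There is no invariant balanced structure in rows 10, 16, 18 and 21, nor in row 8 when $x_1x_2x_3\ne0$.
\end{prop}

\begin{proof}
Here $[U,U]\subset\fr h\oplus W$, so $\gamma_U=0$. Since $\xi(v)=|v|^2+\lambda(v)$, it suffices to prove $\lambda(v)>0$.

Leave row 16 aside. Then $(\fr g,\fr h\oplus W)$ is the Hermitian symmetric pair of $(\mathbb{CP}^1)^3$, $\mathbb{CP}^2\times\mathbb{CP}^1$ or $\mathbb{CP}^3$. The centre of $\fr h\oplus W$ contains an element $J_0$ such that $\ad J_0|_U$ is a complex structure for which $\fr h$ has non-zero weights $\mu_1,\mu_2,\mu_3$ with sum zero. The weights for $J$ are $\epsilon_j\mu_j$ for some signs, and they also have sum zero. So the signs are equal. The sets $\{\mu_j\}$ and $\{-\mu_j\}$ are disjoint, and therefore $J=\pm\ad J_0|_U$. We may assume the sign is positive.

Now $\lambda=-B(J_0,\cdot)$ on $W$, and $B(J_0,\fr h)=0$. Hence
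\[
\lambda(v)=-\sum B(J_0,[u_j,Ju_j])=-\sum B(Ju_j,Ju_j)>0 .
\]

In row 16, $U=\R^3\otimes\R^2$. The vector $v$ is a multiple of the generator $Z$ of $\fr{so}(2)$, which acts as $1\otimes j_0$ with $j_0$ the standard complex structure. By Schur's lemma $J=1\otimes j$, and we can take $u_k=e_k\otimes y$. Then $Q(v,Z)=\sum Q([Z,u_k],Ju_k)$ is a positive multiple of $q(y)=\det(y,jy)$. The quadratic form $q$ is definite, because $j$ has no real eigenvector. Its trace is $-\tr(jj_0)=\lambda(Z)/3$. So $Q(v,Z)$ and $\lambda(Z)$ have the same sign, and $\lambda(v)>0$.
\end{proof}

\begin{prop}\label{p2}
There is no invariant balanced structure in rows 11, 19 and 20. There are invariant balanced structures on $\SU(3)$ and on every compact space of row 9.
\end{prop}

\begin{proof}
For $\SU(3)$ and row 9, take for $\fr k$ a Cartan subalgebra of $\fr{su}(3)$ containing $\fr h$. In all five cases a Cartan subalgebra of $\fr k$ acts on $U$ as the diagonal subalgebra of $\fr{su}(3)$ acts on $\C^3$. So $U=U_1\oplus U_2\oplus U_3$ with $g|_{U_j}=y_jQ$, and the invariant 3-forms on $U$ are spanned by $\re\Omega$ and $\im\Omega$. Moreover
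\[
\gamma_U=(y_1+y_2+y_3)\,Q([\cdot,\cdot],\cdot)|_U\ne0,
\]
because $(\fr s,\fr k)$ is not symmetric. So the right side of \eqref{bal2} is non-zero. In rows 11, 19 and 20, $W$ is the centre of $\fr g$. Thus $v=0$ and $\lambda=0$, and \eqref{bal2} fails.

In the other two cases choose $J$ so that $\ad w|_{U_j}=\alpha_j(w)J$, where the roots satisfy $\alpha_1+\alpha_2+\alpha_3=0$. Then $\lambda=0$, and $Q(v,w)=\sum\alpha_j(w)/y_j$ for $w\in W$. Some $\alpha_j$ is non-zero on $W$, so we can choose the $y_j$ with $v\ne0$.

The left side of \eqref{bal2} has modulus $|v|$. Rescaling $g|_W$ gives it any positive value and does not change the right side. So we can make the two moduli equal. We then solve \eqref{bal2} by multiplying $\Omega$ by a unit complex number.
\end{proof}

\subsection{The case $\dim W=4$}
In the remaining cases $W$ is a Cayley plane and $\gamma_U=0$. Write $\Phi$ as in \eqref{four}, and write $\gamma=\gamma_W+\sum_n\sigma_n\wedge w_n^\flat$, with $\sigma_n\in\Lambda^2U^*$ and $w_n\in W=\HH$. Define $\eta\in\HH$ and $p(\sigma)\in\im\HH$ by
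\[
w^\flat\wedge\gamma_W=g(\eta,w)\vol_W,\qquad p(\sigma)=\sum_a\langle\sigma,\kappa_a\rangle\,i_a .
\]
Then $\Theta(w)=g(\eta,w)-\sum g(p(\sigma_n)w,w_n)$. So $\Phi$ is balanced if and only if
\begin{equation}\label{bal4}
\eta+\sum_np(\sigma_n)\,w_n=0\quad\text{in }\HH .
\end{equation}
By rotating the triple $(\kappa_a)$ we can compose $p$ with any element of $\SO(3)$. This keeps $\Phi$ invariant and does not change $g$.

Consider rows 3, 13 and 14 and the space $C_{1,1,0}$, for which we take $\fr h=\R(Z_1+Z_2)$. Here $W=\R Z\oplus\fr c$, where $\fr c$ is an ideal $\R^3$ or $\fr{su}(2)$ of $\fr g$, and $Z$ is a $Q$-unit vector which is $Q$-orthogonal to $\fr c$. Put $A=\ad Z|_U$. By \eqref{mixed},
\begin{equation}\label{sig}
\gamma=\gamma_W+\sigma_1\wedge Z^\flat+\sigma_2\wedge Q(Z,\cdot),\qquad \sigma_1=Q(A\cdot,\cdot),\quad \sigma_2=g(A\cdot,\cdot)-g(\cdot,A\cdot).
\end{equation}
Identify $W$ with $\HH$ so that $\fr c=\im\HH$ and $Z=r(1+b)$, with $r>0$ and $b\in\im\HH$. Then \eqref{bal4} reads
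\begin{equation}\label{eq}
\eta+p_1(1+b)+p_2=0,\qquad p_1=r\,p(\sigma_1),\quad p_2=r^{-1}p(\sigma_2).
\end{equation}

The form $\sigma_2$ lies in the span of the $\kappa_a$. Indeed, for $\fr h=\fr{su}(2)$ this span contains all invariant 2-forms on $U$. For $\dim\fr h=1$, the algebra $\fr h$ acts by multiples of a complex structure $I$, and the span consists of the primitive $(1,1)$-forms; $\sigma_2$ is primitive because $\tr(IA)=0$. So, for a $g$-orthonormal basis $e_n$ of $U$,
\begin{equation}\label{acute}
\langle p_1,p_2\rangle=2\langle\sigma_1,\sigma_2\rangle=2\sum_nQ(Ae_n,Ae_n)>0 .
\end{equation}

If $\fr c$ is abelian, then $\eta=0$. If $\fr c=\fr{su}(2)$, its bracket is $[x,y]=L(x\times y)$ with $L$ symmetric and definite, and every such $L$ defines a Lie algebra isomorphic to $\fr{su}(2)$ \cite{Mil}. From $[Z,\fr c]=0$ we get $[1,x]=-[b,x]$. It follows that $\gamma(i,j,k)=\tr L$ and $\gamma(1,x,y)=-\langle(\tr L-L)b,x\times y\rangle$. Hence
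\begin{equation}\label{eta}
\eta=\tr L+(\tr L-L)b .
\end{equation}

\begin{prop}\label{p3}
There is no invariant balanced structure in rows 3, 13 and 14.
\end{prop}

\begin{proof}
In rows 3 and 13 we have $\eta=0$. The inner product of \eqref{eq} with $p_1$ gives $|p_1|^2+\langle p_1,p_2\rangle=0$, contrary to \eqref{acute}.

In row 14, $g|_U$ is a multiple of $Q$, so $p_2=sp_1$ with $s>0$. Then \eqref{eq} says $\eta=-p_1(1+s+b)$, which is orthogonal to $1+s+b$. By \eqref{eta},
\[
(1+s)\tr L+\langle(\tr L-L)b,b\rangle=0 .
\]
This is impossible for definite $L$.
\end{proof}

\begin{prop}\label{p4}
There are invariant balanced structures on $C_{1,1,0}$, on $\SU(2)^2\times\T^2$ and on $(\Sp(2)/\Sp(1))\times\U(1)$.
\end{prop}

\begin{proof}
\emph{The space $C_{1,1,0}$.} Identify $(U,I,Q)$ with the standard $\C^2$, so that $A$ is a positive multiple of $iD$, where $D=\diag(1,-1)$. Let $g|_U$ be given by the Hermitian matrix
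\[
P=\begin{pmatrix}a&c\\c&d\end{pmatrix},\qquad a,d>0,\quad c\in\R,\quad ad-c^2=1 .
\]
Up to a common positive factor, the $(1,1)$-forms $\sigma_1$ and $\sigma_2$ have Hermitian matrices $D$ and $PD+DP=2D'$, where $D'=\diag(a,-d)$. Up to a positive factor, the inner product of the primitive parts of two such matrices is
\[
(S,S')=\tr(P^{-1}SP^{-1}S')-\tfrac12\tr(P^{-1}S)\tr(P^{-1}S').
\]
We find $(D,D)=\frac12(a-d)^2+2$, $(D',D')=2ad$ and $(D,D')=a+d$. For $a=2d$ and $d^2\ge\frac12$, the angle $\phi$ between $p_1$ and $p_2$ therefore satisfies
\[
\cos^2\phi=\frac{9}{2(d^2+4)},\qquad \cos\phi>0 .
\]
So every acute angle occurs. Replacing $P$ by $tP$ divides $p_1$ by $t$ and leaves $p_2$ unchanged. By choosing $d,t,r$ and rotating the $\kappa_a$, we can thus realize any pair with $\langle p_1,p_2\rangle>0$. The data $L$ and $b$ can be chosen independently, since together with $r$ they only specify the identification of $W$ with $\HH$.

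Now take
\[
L=\begin{pmatrix}2&1&0\\1&1&0\\0&0&1\end{pmatrix},\qquad b=4i+10j,\qquad p_1=i,\qquad p_2=i-26j-10k .
\]
Then $\langle p_1,p_2\rangle=1$, $\eta=4-2i+26j$ and $p_1(1+b)=-4+i+10k$. So \eqref{eq} holds.

\smallskip
\emph{The group $\SU(2)^2\times\T^2$.} Take $\fr k=\R(Z_1+Z_2)$, with $Q$-unit generator $Z'$. Let $U$, $Z$ and $P$ be as above, but with $a=d>1$. The algebra $W$ is abelian, so $\eta=0$. Identify $W$ with $\HH$ so that $Z=1$, $Z'=ri$ and the centre of $\fr g$ is spanned by $j,k$.

The form $\gamma$ consists of the terms \eqref{sig} for $Z$ and the analogous terms for $Z'$. The forms $\sigma_1',\sigma_2'$ attached to $Z'$ have matrices $\mathrm{Id}$ and $2P$. So $p(\sigma_2')=0$, and \eqref{bal4} becomes
\[
p(\sigma_1+\sigma_2)+r\,p(\sigma_1')\,i=0 .
\]
The matrix of $\sigma_1+\sigma_2$ is $(1+2a)D$. We have $(D,\mathrm{Id})=0$, and neither $D$ nor $\mathrm{Id}$ is a multiple of $P$. After rotating the $\kappa_a$, the quaternions $p(\sigma_1+\sigma_2)$ and $p(\sigma_1')$ are thus positive multiples of $k$ and $j$. Since $ji=-k$, the equation has a solution $r>0$.

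\smallskip
\emph{The space $(\Sp(2)/\Sp(1))\times\U(1)$.} Here $W=\R\oplus\fr{sp}(1)$. Let $E_1,E_2,E_3$ be the standard basis of $\fr{sp}(1)$, with $[E_1,E_2]=2E_3$, and scale $Q$ so that it is orthonormal. The maps $J_a=\ad E_a|_U$ are complex structures with $J_1J_2=J_3$.

Take $g|_U=xQ$ and $(I_1,I_2,I_3)=(J_1,-J_2,-J_3)$. Identify $W$ with $\HH$ so that $1$ is central in $\fr g$ and $E_a=s_ai_a$, with $s_a>0$. By \eqref{mixed},
\[
\gamma=\gamma_W+\sum_ac_a\,g(J_a\cdot,\cdot)\wedge i_a^\flat,\qquad c_a=\frac{s_a}x+\frac2{s_a},\qquad \eta=\frac{2(s_1^2+s_2^2+s_3^2)}{s_1s_2s_3}.
\]
Equation \eqref{bal4} reads $\eta=2(c_1-c_2-c_3)$. For $(s_1,s_2,s_3)=(8,1,1)$ and $x=\frac12$, both sides equal $\frac{33}2$.
\end{proof}

Propositions \ref{p0}--\ref{p4}, together with the discussion of $\T^8$ and of rows 17 and 22, cover all compact cases. This proves Theorem \ref{D}.

\begin{thebibliography}{99}
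\bibitem{ACFR} D.~Alekseevsky, I.~Chrysikos, A.~Fino, A.~Raffero, \emph{Homogeneous 8-manifolds admitting invariant $\mathrm{Spin}(7)$-structures}, Internat. J. Math. 31 (2020), 2050060; arXiv:1904.00643.
\bibitem{Bar} C.~B\"ar, \emph{The Dirac operator on homogeneous spaces and its spectrum on 3-dimensional lens spaces}, Arch. Math. 59 (1992), 65--79.
\bibitem{BMM} G.~Bazzoni, L.~Mart\'in-Merch\'an, V.~Mu\~noz, \emph{Spin-harmonic structures and nilmanifolds}, arXiv:1904.01462.
\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.
\bibitem{Br} R.~L.~Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.
\bibitem{Ch} G.~Chenevier, \emph{Subgroups of $\mathrm{Spin}(7)$ or $\mathrm{SO}(7)$ with each element conjugate to some element of $\mathrm G_2$ and applications to automorphic forms}, Doc. Math. 24 (2019); arXiv:1606.02991.
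\bibitem{Du} J.~Duthie, \emph{Explicit solutions to the gradient flow of $\mathrm{Spin}(7)$-structures}, arXiv:2511.17356.
\bibitem{Fer} M.~Fern\'andez, \emph{A classification of Riemannian manifolds with structure group $\mathrm{Spin}(7)$}, Ann. Mat. Pura Appl. 143 (1986), 101--122.
\bibitem{GKRS} B.~Gross, B.~Kostant, P.~Ramond, S.~Sternberg, \emph{The Weyl character formula, the half-spin representations, and equal rank subgroups}, Proc. Natl. Acad. Sci. USA 95 (1998), 8441--8442.
\bibitem{HL} R.~Harvey, H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{Hit} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.
\bibitem{LM} H.~V.~L\^e, M.~Munir, \emph{Classification of compact homogeneous spaces with invariant $G_2$-structures}, Adv. Geom. 12 (2012); arXiv:0912.0169.
\bibitem{MM} L.~Mart\'in-Merch\'an, \emph{Spinorial classification of $\mathrm{Spin}(7)$ structures}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 873--910.
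\bibitem{Mil} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.
\bibitem{Mos} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.
\bibitem{Oni} A.~L.~Onishchik, \emph{Topology of Transitive Transformation Groups}, Johann Ambrosius Barth, Leipzig, 1994.
\bibitem{Rei} F.~Reidegeld, \emph{Spaces admitting homogeneous $G_2$-structures}, Differential Geom. Appl. 28 (2010), 301--312; arXiv:0901.0652.
\end{thebibliography}

\end{document}
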